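\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\oV}{\overline{V}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Sharp Sobolev convergence of a many body Coulomb system\\
to the Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ bosons in $\R^3$ with an attractive or repulsive mean field
Coulomb interaction, starting from a product state. We determine all mixed
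Sobolev trace norms in which the $k$-particle density matrices converge to
those of the Hartree evolution. Let the norm put $s_j$ derivatives on the
$j$-th particle, $s_1\ge s_2\ge\dots\ge0$, and assume only that the initial
one-particle wave function is in $H^{s_1}$. If $s_1+s_2<5/2$, the error is
$O(1/N)$ at every time. If $s_1+s_2\ge5/2$, it is infinite for every $N\ge2$
and every $t\ne0$. For all data of finite energy the rate $1/N$ is exact at
every $t\neq0$. The main tool is an apriori bound, uniform in $N$ and free of
cutoffs, on the mixed derivatives of the particles outside the condensate.
\end{abstract}

\section{Introduction}

A large system of bosons with a pair interaction of strength $1/N$ is described
to leading order by a single nonlinear equation. If all particles start in the
same state $\psi_0$, then any fixed number of them are later found,
approximately and independently, in the state $\psi_t$ that solves the
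{\it Hartree equation}. Which physical quantities this statement covers depends
on the topology of the approximation. The trace norm covers bounded
observables. Kinetic energies, higher moments of the momenta and pointwise
values of the density require norms with derivatives. For the Coulomb
interaction the many-body wave function is not smooth, and one has to ask how
many derivatives the approximation can carry, and at what rate. We answer both
questions.

The mean field limit was established by Hepp \cite{He} and Spohn \cite{Sp} for
regular potentials, and by Ginibre and Velo \cite{GV} for singular potentials
and coherent states. After work of Bardos, Golse and Mauser \cite{BGM},
Erd\H os and Yau \cite{EY} treated product states with the Coulomb potential of
either sign. For $\psi_0\in H^2$ they proved weak$^*$ convergence of the
$k$-particle density matrices in the trace class. Their proof is built on the
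iterated Sobolev norm
\begin{equation}\label{EYnorm}
 \Tr\big|S_1\cdots S_k\,\gamma^{(k)}\,S_k\cdots S_1\big|,
 \qquad S_j=(1-\Delta_{x_j})^{1/2}.
\end{equation}
They control this norm after cutting off the potential and smoothing the data.
The control of derivatives does not survive the removal of these
regularizations.

In the trace norm the theorem has since been made quantitative. For
$\psi_0\in H^1$, Rodnianski and Schlein \cite{RS} obtained the rate $N^{-1/2}$,
and Chen, Lee and Schlein \cite{CLS} the rate $N^{-1}$. More singular
potentials are treated in \cite{KP,CLL}. Data in $L^2$ were handled by
Fr\"ohlich, Knowles and Schwarz \cite{FKS} through Kato smoothing, and by Hott
\cite{Ho} with the rate $N^{-1/2}$.

The results with derivatives are weaker. In the energy trace norm, which is
\eqref{EYnorm} with $k=1$, L\"uhrmann \cite{Lu} obtained the rate $N^{-1/4}$
for $H^3$ data, and Mitrouskas, Petrat and Pickl \cite{MPP} the rate $N^{-1/2}$
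for $H^2$ data. Anapolitanos and Hott \cite{AH} proved convergence without a
rate for $H^1$ data, and the rate $N^{-\min(1/2,1-s)}$ with $s<1$ derivatives;
see also \cite{Ho}. These results allow at most one derivative in total on each
side of the density matrix. In particular they do not reach \eqref{EYnorm} for
$k\ge2$.

We consider the norms with $s_j$ derivatives on the $j$-th particle, where
$s_1\ge s_2\ge\dots\ge s_k\ge0$. We show that the Hartree approximation holds
in such a norm if and only if $s_1+s_2<5/2$. In this range the rate is $1/N$,
and no regularity is needed beyond the finiteness of the norm at time zero. The
total number of derivatives may be arbitrarily large.

The number $5/2$ comes from Kato's cusp $|x_1-x_2|$ \cite{Ka}. Its Fourier
transform decays like $|v|^{-4}$ in the relative momentum $v$ (compare
\cite{Ki}), and both particles then have momentum of order $|v|$. For
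eigenfunctions of Coulomb systems, Kreusler and Yserentant \cite{KY} proved
mixed regularity of order $(1+a,a,\dots,a)$ for $a<3/4$, which matches this
threshold. Mixed regularity for the time dependent equation was studied by Meng
and Zhou \cite{MZ} with the help of antisymmetry. Both works concern a fixed
number of particles.

We need bounds that are uniform in $N$, and conservation laws do not provide
them. Indeed, a product state is never in the form domain of the third power of
the Coulomb Hamiltonian. We use dispersion instead. We pass to the excitation
vector of \cite{LNSS,LNS}, which describes the particles outside the
condensate. As in \cite{RS,CLS,MPP}, their number has bounded moments and is
even with high probability. We then gain derivatives in finitely many small
steps, starting with the fastest excitation and continuing with the slower
ones. Each step costs a power of the number of excitations, which the moment
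bounds absorb. The gain comes from a two-body estimate in a space-time norm of
the type introduced by Bourgain \cite{Bo}. To reach $5/2$, this norm has to
weigh the two sides of the energy shell differently.

The negative results have a single source. A product state has no cusp, and the
formation of the cusp at $t=0$ emits pairs of fast particles. We compute the
amplitude of these pairs, uniformly in $N$.

\section{The mean field Coulomb dynamics}

Let $V(x)=\pm\mu|x|^{-1}$ on $\R^3$ with $\mu>0$, and let $V_{ij}=V(x_i-x_j)$.
For any number of variables we write $H^0=-\frac12\sum_j\Delta_{x_j}$. The
Hamiltonian
\[
 H_N=H^0+\frac1N\sum_{1\le i<j\le N}V_{ij}
\]
is self-adjoint on $H^2(\R^{3N})$. Let $\|\psi_0\|=1$, where $\|\cdot\|$ is the
$L^2$ norm. We set
\[
 \Psi_{N,t}=e^{-itH_N}\psi_0^{\otimes N},\qquad
 \gamma^{(k)}_{N,t}=\Tr_{k+1,\dots,N}|\Psi_{N,t}\ra\la\Psi_{N,t}| .
\]
The Hartree equation is
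\begin{equation}\label{hartree}
 i\partial_t\psi_t=-\tfrac12\Delta\psi_t+\oV\psi_t,\qquad \oV=V*|\psi_t|^2 ,
\end{equation}
and we put $\gamma^{(k)}_{\psi_t}=|\psi_t\ra\la\psi_t|^{\otimes k}$. We need
the following standard facts, whose proof is recalled in the Appendix. Here
$L^{6,2}$ is the Lorentz space.

\begin{lemma}\label{lem:hartree}
Let $s\ge0$, $\psi_0\in H^s(\R^3)$ and $\|\psi_0\|=1$. Then \eqref{hartree} has
a unique solution in $C(\R;H^s)\cap L^2_{\rm loc}(\R;L^{6,2})$, and
$\|\psi_t\|=1$. With $\kappa(t)=\sup_x\|V(x-\cdot)\psi_t\|$ and $C=C(\mu,s)$,
\[
 \int_t^{t+1}\kappa(\tau)^2\,\rd\tau\le C,\qquad
 \|\psi_t\|_{H^s}+\|\oV\psi\|_{L^2([t,t+1];H^s)}\le Ce^{C|t|}\|\psi_0\|_{H^s}.
\]
\end{lemma}

Let $\bs=(s_1,\dots,s_k)$ with $s_1\ge\dots\ge s_k\ge0$, and put $s_j=0$ for
$j>k$. By the symmetry of the density matrices, the ordering is no restriction.
For an operator $\gamma$ on $L^2(\R^{3k})$ define
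\[
 \|\gamma\|_{\bs}=\Tr\big|S^{\bs}\gamma S^{\bs}\big|,\qquad
 S^{\bs}=S_1^{s_1}\cdots S_k^{s_k}.
\]
The value is $+\infty$ unless $\gamma=(S^{\bs})^{-1}A(S^{\bs})^{-1}$ with $A$
of trace class. In particular
$\|\gamma^{(k)}_{N,t}\|_{\bs}=\|S^{\bs}\Psi_{N,t}\|^2$. Our result is the
following.

\begin{theorem}\label{thm:main}
Let $V(x)=\pm\mu|x|^{-1}$, let $k\ge1$, and let $\psi_0\in H^{s_1}(\R^3)$ be
normalized. The following statements hold for all $N\ge\max(k,2)$.
\begin{itemize}
\item[(i)] If $s_1+s_2<5/2$, then for all $t\in\R$
\[
 \big\|\gamma^{(k)}_{N,t}-\gamma^{(k)}_{\psi_t}\big\|_{\bs}
 \le\frac{Ce^{C|t|}}{N},
\]
where $C$ depends only on $\mu$, $k$, $\bs$ and $\|\psi_0\|_{H^{s_1}}$.
\item[(ii)] If $s_1+s_2\ge5/2$, then
$\|\gamma^{(k)}_{N,t}-\gamma^{(k)}_{\psi_t}\|_{\bs}=\infty$ for every $t\ne0$.
\item[(iii)] If $\psi_0\in H^1(\R^3)$ and $t\ne0$, then there is $c>0$,
depending only on $V$, $\psi_0$ and $t$, such that
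\[
 \big\|\gamma^{(k)}_{N,t}-\gamma^{(k)}_{\psi_t}\big\|_{\bs}
 \ge\Tr\big|\gamma^{(k)}_{N,t}-\gamma^{(k)}_{\psi_t}\big|\ge\frac cN .
\]
\end{itemize}
\end{theorem}

\noindent{\it Remark 1:} The hypothesis $\psi_0\in H^{s_1}$ says exactly that
$\|\gamma^{(k)}_{\psi_0}\|_{\bs}$ is finite. By (ii), no further smoothness of
$\psi_0$ enlarges the range of exponents.

\medskip
\noindent{\it Remark 2:} The choice $\bs=(1,\dots,1)$ is admissible for every
$k$. Thus for all $\psi_0\in H^1$ and $t\ne0$, the error in the norm
\eqref{EYnorm} is of exact order $1/N$. For $k=1$ the range is $s_1<5/2$. If
$\psi_0\in H^s$ with $s>3/2$, in particular under the hypothesis of \cite{EY},
the Sobolev embedding gives
\[
 \sup_{x,x'}\big|\gamma^{(1)}_{N,t}(x,x')-\psi_t(x)\overline{\psi_t(x')}\big|
 \le Ce^{C|t|}/N .
\]

\noindent{\it Remark 3:} We prove (i) with $S^{\bs}$ replaced by the maximum of
its permutations. It therefore also covers the isotropic weights
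$(1-\Delta_{x_1}-\dots-\Delta_{x_k})^{s/2}$ with $s<5/2$. We do not claim that
the dependence of the bound on $t$ or on $k$ is optimal.

\medskip
\noindent{\it Convention:} Constants $C$ may depend on $\mu$, $k$, $\bs$,
$\|\psi_0\|_{H^{s_1}}$ and on the moment index $m$ introduced below. They never
depend on $N$, on the number $n$ of excitations, or on the truncation parameter
$M$. We write $C_t$ for any bound of the form $Ce^{C|t|}$, and
$\la x\ra=(1+|x|^2)^{1/2}$.

\section{Sobolev weights for the excitations}\label{sec:weights}

Let $p=|\psi_t\ra\la\psi_t|$ and $q=1-p$. A subscript indicates the variable on
which an operator acts. Expanding $1=\prod_j(p_j+q_j)$, we write every
symmetric $\Psi\in L^2(\R^{3N})$ as an orthogonal sum
\begin{equation}\label{decomp}
 \Psi=\sum_{A\subset\{1,\dots,N\}}\binom{N}{|A|}^{-1/2}
 \Phi_{|A|}(x_A)\prod_{j\notin A}\psi_t(x_j),
\end{equation}
where
\begin{equation}\label{Phin}
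 \Phi_n=\binom Nn^{1/2}
 \big(q^{\otimes n}\otimes\la\psi_t|^{\otimes(N-n)}\big)\Psi .
\end{equation}
This is the excitation map $U_t\Psi=(\Phi_n)_{n=0}^N$ of \cite{LNSS,LNS}. It is
an isometry onto the space $\cF_t\subset\bigoplus_{n=0}^NL^2(\R^{3n})$ of
sequences of symmetric functions with $q^{\otimes n}\Phi_n=\Phi_n$.

We use two kinds of weights on such sequences. The first counts the excitations
and penalizes odd numbers:
\[
 \omega_m(n)=\begin{cases}(n+1)^m,& n\text{ even},\\
 N^{1/2}(n+1)^m,& n\text{ odd}.\end{cases}
\]
The second is a Fourier multiplier. Let $1\le M\le\infty$. For
$\xi=(\xi_1,\dots,\xi_n)\in\R^{3n}$, let $\lambda_1\ge\lambda_2\ge\dots$ be the
numbers $\min(\la\xi_i\ra,M)$ in decreasing order, followed by ones. For a
nonincreasing sequence $\br$ of nonnegative numbers with finitely many nonzero
terms, put
\[
 w_{\br,M}(\xi)=\prod_j\lambda_j^{r_j},\qquad w_{\br}=w_{\br,\infty}.
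\]
This is a symmetric nondecreasing function of the numbers $\la\xi_i\ra$. On
functions of $k$ variables we have $S^{\bs}\le w_{\bs}$.

We shall raise the exponents one at a time. We call a pair $(w,w^+)$ a
{\it step of size $\delta$}, $0\le\delta\le1$, if for some $1\le\ell\le k$ and
$0\le r\le s_\ell-\delta$
\[
 w=w_{\br,M},\qquad \br=(s_1,\dots,s_{\ell-1},r,0,\dots),\qquad
 w^+=\lambda_\ell^{\delta}\,w .
\]

\begin{lemma}\label{lem:weights}
Let $(w,w^+)$ be a step of size $\delta$.

(a) For $\zeta\in\R^3$ and $\xi\in\R^{3n}$,
\[
 w(\xi)\le w(\zeta,\xi)\le\la\zeta\ra^{s_1}w(\xi),\qquad
 0\le w^+(\zeta,\xi)-w^+(\xi)\le\la\zeta\ra^{s_1}w(\xi).
\]

(b) Suppose that $|\xi_1-\xi_1'|=|\xi_2-\xi_2'|=D$ and that $\xi_i=\xi_i'$ for
$i\ge3$. Let $a_1\ge a_2$ be the two numbers $\la\xi_1'\ra$, $\la\xi_2'\ra$,
and put
\begin{equation}\label{Lambda}
 \Lambda=(1+D/a_1)^{s_1}(1+D/a_2)^{s_2}.
\end{equation}
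Then $w(\xi)\le\Lambda w(\xi')$ and
$|w^+(\xi)-w^+(\xi')|\le C\la D\ra^{\delta}\Lambda w(\xi')$.
\end{lemma}

\begin{proof}
(a) The lower bounds follow from monotonicity. Let $r_i^+$ be the exponents of
$w^+$, and suppose that $\zeta$ takes the $j$-th place in the ordering. If
$j>\ell$, neither weight changes. If $j\le\ell$, we use that $r_i^+=r_i$ for
$i<j$ and $r_{i+1}^+\le r_i$ for all $i$. With $\lambda_i=\lambda_i(\xi)$ this
gives
\[
 w(\zeta,\xi)\le w^+(\zeta,\xi)\le\la\zeta\ra^{r_j^+}
 \prod_{i<j}\lambda_i^{r_i^+}\prod_{i\ge j}\lambda_i^{r_{i+1}^+}
 \le\la\zeta\ra^{s_1}w(\xi).
\]

(b) Increase $a_1$ to $a_1+D$, and afterwards $a_2$ to $a_2+D$. The resulting
weight is at least $w(\xi)$. The derivative of $\log w$ with respect to the
logarithm of the moving variable is at most $s_1$ in the first stage. In the
second stage it is at most $s_2$, because the moving variable is not the
largest one. This proves the first bound.

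Each $\lambda_j$ differs by at most $D$ between $\xi$ and $\xi'$. Hence
$\lambda_j(\xi')\ge\lambda_j(\xi)(1-D/\lambda_\ell(\xi))$ for $j\le\ell$, and
\[
 w^+(\xi)-w^+(\xi')\le Cw^+(\xi)\min\big(1,D/\lambda_\ell(\xi)\big)
 \le C\la D\ra^\delta w(\xi).
\]
The same holds with $\xi$ and $\xi'$ exchanged. Since
$\max(w(\xi),w(\xi'))\le\Lambda w(\xi')$, the second bound follows.
\end{proof}

\section{Structure of the proof}\label{sec:structure}

Theorem \ref{thm:main} rests on the two propositions of this section. We deduce
the theorem from them here. The first is proved in Sections
\ref{sec:dyn}--\ref{sec:apriori} and the second in Section \ref{sec:pairs}.

\subsection{The upper bound}

\begin{proposition}[Apriori bound]\label{prop:apriori}
Let $s_1+s_2<5/2$ and $\psi_0\in H^{s_1}$. For every $m\ge0$, $N\ge1$ and
$t\in\R$,
\[
 \|\omega_m\,w_{\bs}\,U_t\Psi_{N,t}\|\le C_t .
\]
The same is true if the coupling constant $1/N$ in $H_N$ is replaced by
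$1/(N+2)$.
\end{proposition}

The modified coupling constant is needed only in Section \ref{sec:pairs}.

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Let $W$ be the multiplier $w_{\bs}(\xi_1,\dots,\xi_k)$ in the first $k$
variables, and let $\Phi=U_t\Psi_{N,t}$. For $B\subset\{1,\dots,k\}$ put
\[
 \Psi_B=\prod_{j\in B}q_j\prod_{j\le k,\;j\notin B}p_j\;\Psi_{N,t}.
\]
This is the sum of the terms of \eqref{decomp} with $A\cap\{1,\dots,k\}=B$. We
split it as $\Psi_B^{\rm even}+\Psi_B^{\rm odd}$ according to the parity of
$|A|$.

The terms of $\Psi_B$ are orthogonal in the last $N-k$ variables, so they stay
orthogonal after $W$ is applied. By Lemma \ref{lem:weights} (a), for $|A|=n$,
\[
 \Big\|W\,\Phi_n(x_A)\prod_{j\notin A}\psi_t(x_j)\Big\|
 \le\|\psi_t\|_{H^{s_1}}^k\|w_{\bs}\Phi_n\| .
\]
Among the sets $A$ with $n$ elements, the fraction that contain $B$ is at most
$(n/N)^{|B|}$. Proposition \ref{prop:apriori} with $m=k/2$ therefore gives
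\begin{equation}\label{PsiB}
 \|W\Psi_B^{\rm even}\|\le C_tN^{-|B|/2},\qquad
 \|W\Psi_B^{\rm odd}\|\le C_tN^{-(|B|+1)/2}.
\end{equation}

Now expand
\[
 W\gamma^{(k)}_{N,t}W=\sum_{B,B'}\Tr_{k+1,\dots,N}|W\Psi_B\ra\la W\Psi_{B'}| ,
\]
and recall that a partial trace does not increase the trace norm. By
\eqref{PsiB}, the terms with $|B|+|B'|\ge2$ have trace norm at most $C_t/N$.

The partial trace of a product of two terms $A$, $A'$ of \eqref{decomp}
vanishes unless $A\setminus B=A'\setminus B'$. If $|B|+|B'|=1$, then $|A|$ and
$|A'|$ must have opposite parity. So one of the two factors is odd, and
\eqref{PsiB} again gives $C_t/N$.

The remaining term equals $\|\Psi_\emptyset\|^2\,W\gamma^{(k)}_{\psi_t}W$. Here
$\Tr W\gamma^{(k)}_{\psi_t}W\le C_t$ and
$1-\|\Psi_\emptyset\|^2=\sum_{B\ne\emptyset}\|\Psi_B\|^2\le C_t/N$. Thus
$\Tr|W(\gamma^{(k)}_{N,t}-\gamma^{(k)}_{\psi_t})W|\le C_t/N$, and (i) follows
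because $S^{\bs}W^{-1}$ is a contraction.
\end{proof}

\subsection{The lower bounds}

Let $P_K$ be the Fourier projection onto the set
$K/2\le|\xi_1|,|\xi_2|\le3K$.

\begin{proposition}[Fast pairs]\label{prop:pairs}
Let $\psi_0\in H^1$ and $t\ne0$. There are $c>0$ and $K_0$, independent of $N$,
such that for all $N\ge2$ and $K\ge K_0$
\[
 \|P_K\,q_1q_2\Psi_{N,t}\|\ge\frac{c}{N K^{5/2}} .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii) and (iii)]
In case (ii) we have $s_1\ge5/4$, so Proposition \ref{prop:pairs} applies.
Suppose that the norm in (ii) is finite. Since $\psi_t\in H^{s_1}$, it follows
that $S^{\bs}\Psi_{N,t}\in L^2$. The projection $q$ is bounded on $H^{s_1}$ and
on $H^{s_2}$, so $S_1^{s_1}S_2^{s_2}q_1q_2\Psi_{N,t}\in L^2$. Then
$K^{s_1+s_2}\|P_Kq_1q_2\Psi_{N,t}\|\to0$ as $K\to\infty$, which contradicts the
proposition.

For (iii), take $K=K_0$ and $\Phi=U_t\Psi_{N,t}$. We obtain
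\[
 c^2K_0^{-5}\le N^2\|q_1q_2\Psi_{N,t}\|^2\le\sum_nn^2\|\Phi_n\|^2
 \le\Big(\sum_nn\|\Phi_n\|^2\Big)^{1/2}\Big(\sum_nn^3\|\Phi_n\|^2\Big)^{1/2}.
\]
The last factor is at most $C_t$ by Proposition \ref{prop:apriori} with
$\bs=0$. Hence $\sum_nn\|\Phi_n\|^2$ is bounded below uniformly in $N$. The
claim follows from
\[
 \Tr\big|\gamma^{(k)}_{N,t}-\gamma^{(k)}_{\psi_t}\big|
 \ge\Tr q_1\big(\gamma^{(k)}_{N,t}-\gamma^{(k)}_{\psi_t}\big)
 =\frac1N\sum_nn\|\Phi_n\|^2 .\qedhere
\]
\end{proof}

\section{Dynamics of the excitations}\label{sec:dyn}

In Sections \ref{sec:dyn}--\ref{sec:apriori} the coupling constant in $H_N$ is
$1/L$ with $L\in\{N,N+2\}$. We put $d=L-N+1\in\{1,3\}$.

We first specify the class of functions in which we compute. The Kato smoothing
estimate \eqref{strichartz} of the Appendix, applied in the variable $x_i-x_j$,
gives
\begin{equation}\label{kato}
 \int_\R\|V_{ij}e^{-itH^0}f\|^2\,\rd t\le C\|f\|^2,\qquad f\in L^2(\R^{3n}).
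\end{equation}
The {\it profile} of a function $u(t)$ is $e^{itH^0}u(t)$. We call $u$
{\it regular} if its profile is in $H^1_{\rm loc}(\R;L^2)$. If $u$ is regular,
then $V_{ij}u\in L^2_{\rm loc}(\R;L^2)$, by \eqref{kato} and Duhamel's formula.

The Hartree solution is regular by Lemma \ref{lem:hartree}. So is
$e^{-itH_N}\Psi$ for every $\Psi\in L^2$. Indeed, for $\Psi\in H^2$, Duhamel's
formula and \eqref{kato} show that
$\alpha=\max_{i<j}\|V_{ij}e^{-itH_N}\Psi\|_{L^2([0,\tau];L^2)}$ satisfies
$\alpha\le C\|\Psi\|+CN\tau^{1/2}\alpha$. Thus $\alpha\le2C\|\Psi\|$ for small
$\tau=\tau(N)$, and the claim follows by iteration and density. Tensor products
and partial scalar products of regular functions are regular. All
differentiations in time below are instances of the product rule for profiles.

Let $\nu=\la\psi_t,\oV\psi_t\ra$ and $\wt V_{ij}=V_{ij}-\oV_i-\oV_j+\nu$. Then
$p_i\wt V_{ij}p_i=p_j\wt V_{ij}p_j=0$, and with $h=-\frac12\Delta+\oV$,
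\begin{equation}\label{diffH}
 H_N-\sum_{j=1}^Nh_j=\frac1L\sum_{i<j}\wt V_{ij}-\frac dL\sum_j\oV_j
 -\frac{N(N-1)}{2L}\,\nu .
\end{equation}
We remove the last term with the phase
$\vartheta(t)=\frac{N(N-1)}{2L}\int_0^t\nu$. By a {\it solution} we mean a
function
\[
 \Theta(t)=e^{-i\vartheta(t)}U_te^{-itH_N}\Psi
\]
with a symmetric $\Psi\in L^2(\R^{3N})$. Solutions are regular, and every
element of $\cF_t$ is the value of a solution at time $t$.

Differentiate \eqref{Phin}, using $i\partial_tq=[h,q]$ and
$i\partial_t\la\psi_t|=-\la\psi_t|h$. Then insert \eqref{diffH} and
\eqref{decomp}. As in \cite{LNS}, the result is
\begin{equation}\label{eqG}
 i\partial_t\Theta=(H^0+G)\Theta,\qquad
 (G\Theta)_n=\sum_{|n-n'|\le2}G_{n,n'}\Theta_{n'} .
\end{equation}
To write down the blocks, let $Iu=\psi_t\otimes u$, let $\pi_{12}$ exchange the
first two variables, and let $\Pi$ be the average over all permutations of the
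variables. Then $G_{n',n}=G_{n,n'}^*$ for $n\neq n'$, and
\begin{align*}
 G_{n+2,n}&=\frac{\sqrt{(n+1)(n+2)(N-n)(N-n-1)}}{2L}\;
   \Pi\,q_1q_2\wt V_{12}\,I\,I\,\Pi,\\
 G_{n+1,n}&=\frac{\sqrt{(n+1)(N-n)}}{L}\;
   \Pi\,q_1\big(n\,q_2\wt V_{12}q_2-d\,\oV_1\big)I\,\Pi,\\
 G_{n,n}&=\Pi\Big[n\oV_1+\frac{n(n-1)}{2L}\,q_1q_2\wt V_{12}q_1q_2
   +\frac{n(N-n)}{L}\,q_1I^*\wt V_{12}\pi_{12}Iq_1\\
 &\hspace{5cm}-\frac dL\big(n\,q_1\oV_1q_1+(N-n)\nu\big)\Big]\Pi .
\end{align*}
These formulas define $G=G(t)$ as a symmetric operator in the whole space
$\bigoplus_{n\le N}L^2(\R^{3n})$. We use only two of their consequences.

First, $\|V_{12}I\|$, $\|\oV\|_\infty$ and $|\nu|$ are at most $\kappa(t)$.
Hence
\begin{equation}\label{offdiag}
 \|G_{n+2,n}\|\le C\kappa(t)(n+1),\qquad
 \|G_{n+1,n}\|\le C\kappa(t)(n+1)^{3/2}N^{-1/2}.
\end{equation}

Second, call $I$, $I^*$ and the permutations of the variables
{\it elementary}. A {\it word} is an operator $B_1V_{12}B_2$, where $B_1$ and
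$B_2$ are products of elementary operators, of length bounded by an absolute
constant. We have $p_1=II^*$, $\oV_1=I^*V_{12}I$ and $\nu=I^*I^*V_{12}II$.
Therefore $G_{n,n'}$ is a linear combination of words with time independent
coefficients. The sum $b_{n,n'}=b_{n',n}$ of the absolute values of these
coefficients is at most $C(n+1)^2$. If $n-n'$ is odd, it is at most
$CN^{-1/2}(n+1)^2$. In both cases
\begin{equation}\label{coeff}
 b_{n,n'}\,\omega_m(n)\le C\omega_{m+2}(n').
\end{equation}

The next lemma combines the moment bounds and the parity argument known from
\cite{RS,CLS,MPP}.

\begin{lemma}\label{lem:moments}
For every solution $\Theta$, every $m\ge0$ and all $t,\tau\in\R$,
\[
 \|\omega_m\Theta(\tau)\|\le C_{t-\tau}\|\omega_{m+2}\Theta(t)\|,\qquad
 \|\omega_{m+2}^{-1}\Theta(\tau)\|\le C_{t-\tau}\|\omega_m^{-1}\Theta(t)\| .
\]
\end{lemma}

\begin{proof}
Let $\rho(n)=(n+1)^{m+2}$ for even $n$ and
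$\rho(n)=(n+1)^{m+2}+N^{1/2}(n+1)^m$ for odd $n$. Then
$\omega_m\le\rho\le2\omega_{m+2}$. The difference $|\rho(n)-\rho(n')|$ is at
most $C\rho(n)/(n+1)$ if $|n-n'|=2$. It is at most
$C(n+1)^{m+1}+CN^{1/2}(n+1)^m$ if $|n-n'|=1$. From \eqref{offdiag} and $n\le N$
we get, for $n\ne n'$,
\[
 |\rho(n)-\rho(n')|\,\|G_{n,n'}\|\le C\kappa\min\big(\rho(n),\rho(n')\big).
\]
Hence $\|[\rho^{\pm1},G]\Theta\|\le C\kappa\|\rho^{\pm1}\Theta\|$. Since $G$ is
symmetric,
\[
 \Big|\frac{\rd}{\rd t}\|\rho^{\pm1}\Theta\|^2\Big|
 =2\big|\operatorname{Im}\la\rho^{\pm1}\Theta,[\rho^{\pm1},G]\Theta\ra\big|
 \le C\kappa\|\rho^{\pm1}\Theta\|^2 .
\]
Gronwall's inequality and Lemma \ref{lem:hartree} finish the proof.
\end{proof}

\section{Space-time estimates for the Coulomb potential}\label{sec:st}

Assume that $s_1+s_2<5/2$. Fix $\eta$ with
\[
 0<\eta\le\tfrac1{10},\qquad s_1+s_2\le\tfrac52-5\eta .
\]
For a function $u$ on $\R\times\R^{3n}$ with spatial Fourier transform $\wh u$,
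let
\[
 \wt u(\sigma,\xi)=(2\pi)^{-1/2}\int e^{it(\sigma+|\xi|^2/2)}\,\wh u(t,\xi)\,\rd t,
 \qquad \|u\|_{X(a)}=\|a(\sigma)\wt u\|_{L^2(\R\times\R^{3n})}.
\]
For sequences $(u_n)$ we take the $\ell^2$ sum of these norms. The function
$\wt u$ is the Fourier transform of the profile of $u$, and $i\partial_t-H^0$
acts on it as multiplication by $\sigma$. The two main weights are
\[
 y(\sigma)=\begin{cases}\la\sigma\ra^{1/2-2\eta},&\sigma\ge0,\\
 \la\sigma\ra^{\eta},&\sigma<0,\end{cases}
 \qquad
 z(\sigma)=\la\sigma\ra^{\eta-1}y(\sigma)=
 \begin{cases}\la\sigma\ra^{-1/2-\eta},&\sigma\ge0,\\
 \la\sigma\ra^{-1+2\eta},&\sigma<0.\end{cases}
\]
For all $\sigma$ we have $\la\sigma\ra^\eta\le y\le\la\sigma\ra^{1/2-2\eta}$
and $\la\sigma\ra^{-1}\le z\le\la\sigma\ra^{-1/2-\eta}$.

In this section and the next, $(w,w^+)$ is a step of size $\delta\le\eta/2$
with $M<\infty$. Thus $w$ and $w^+$ are bounded operators.

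\begin{proposition}\label{prop:G}
Let $T\ge0$, and let $u=(u_n)_{n\le N}$ be a regular function multiplied by the
indicator function of an interval in $[-T-1,T+1]$. For $m\ge0$,
\begin{align}
 \|\omega_mwGu\|_{X(z)}+\|\omega_m[w^+,G]u\|_{X(z)}
 &\le C_T\|\omega_{m+2}wu\|_{X(y)},\label{G1}\\
 \|\omega_{m+2}^{-1}Gu\|_{X(1)}
 &\le C_T\|\omega_m^{-1}u\|_{X(\la\sigma\ra^{3/4})}.\label{G2}
\end{align}
\end{proposition}

The gain of regularity lies in \eqref{G1}: the commutator with $w^+$ is
controlled by the weaker weight $w$. It comes from the following two-body
estimate, which we prove after the proposition.

\begin{lemma}\label{lem:key}
Uniformly in the number $n\ge2$ of variables,
\[
 \|wV_{12}u\|_{X(z)}+\|[w^+,V_{12}]u\|_{X(z)}\le C\|wu\|_{X(y)}.
\]
In particular $\|V_{12}u\|_{X(z)}\le C\|u\|_{X(y)}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:G}]
By \eqref{coeff} it suffices to prove the estimates for a single word, without
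the weights $\omega$. We begin with the elementary factors.

Permutations are isometries of all the spaces, and they commute with $w$ and
$w^+$. For $f\in H^{s_1}$ let $I_fu=f\otimes u$. If $B$ is $I_f$ or $I_f^*$,
then Lemma \ref{lem:weights} (a) and the Schwarz inequality give
\begin{equation}\label{If}
 \|Bu\|\le\|f\|\,\|u\|,\qquad
 \|wBu\|+\|[w^+,B]u\|\le2\|f\|_{H^{s_1}}\|wu\| .
\end{equation}
On profiles, $I$ acts as $I_{\varphi(t)}$ with $\varphi(t)=e^{itH^0}\psi_t$. We
may multiply $\varphi$ by a smooth cutoff that equals one on $[-T-1,T+1]$. Then
$\|\varphi\|_{H^1(\R;H^{s_1})}\le C_T$ by Lemma \ref{lem:hartree}.

After the Fourier transform in time, $I$ and $I^*$ become convolutions in
$\sigma$. We claim that, for functions $\beta,F\ge0$ on $\R$,
\begin{equation}\label{conv}
 \|a\,(\beta*F)\|_2\le C\|\la\sigma\ra\beta\|_2\,\|aF\|_2,
 \qquad a\in\{1,\;y,\;\la\sigma\ra^{3/4},\;1/z,\;z\}.
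\end{equation}
For $a=1$ and $a=y$ we have
$a(\sigma+\sigma')\le Ca(\sigma)\la\sigma'\ra^{1/2-2\eta}$. We conclude by
Young's inequality, since
$\|\la\sigma\ra^{1/2-2\eta}\beta\|_1\le C\|\la\sigma\ra\beta\|_2$. For
$a=\la\sigma\ra^{3/4}$ and $a=1/z$ we have
$a(\sigma+\sigma')\le Ca(\sigma)+C\la\sigma'\ra$. Young's inequality applies
again, because $1/a\in L^2$ and so $\|F\|_1\le C\|aF\|_2$. The case $a=z$ is
dual to the case $a=1/z$.

By \eqref{If} and \eqref{conv}, every elementary $B$ satisfies, for these $a$,
\[
 \|Bu\|_{X(a)}\le C_T\|u\|_{X(a)},\qquad
 \|wBu\|_{X(a)}+\|[w^+,B]u\|_{X(a)}\le C_T\|wu\|_{X(a)}.
\]
For a word $B_1V_{12}B_2$ we use this with $a=y$ on $B_2$, then Lemma
\ref{lem:key}, and then $a=z$ on $B_1$. This bounds the first term of
\eqref{G1}. For the second term we expand the commutator by the Leibniz rule.
In each summand, the factors to the right of the commutator are estimated with
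the weight $w$, and those to the left without it.

For \eqref{G2} we write $u$ as a superposition of modulated free waves and use
\eqref{kato}:
\[
 \|V_{12}u\|_{X(1)}\le C\int\|\wt u(\sigma,\cdot)\|\,\rd\sigma
 \le C\|u\|_{X(\la\sigma\ra^{3/4})}.
\]
We combine this with the bounds for $B_2$ with $a=\la\sigma\ra^{3/4}$ and for
$B_1$ with $a=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Write $\xi_1=v_0+v$ and $\xi_2=v_0-v$. Multiplication by $V_{12}$ preserves
$v_0$, $\xi_3,\dots,\xi_n$ and the time frequency $\sigma+|\xi|^2/2$. Hence it
preserves $E=\sigma+|v|^2$. When these variables are fixed, it acts on $\wt u$
as convolution in $v$ with a constant multiple of $|v|^{-2}$. Put
\[
 D=|v-v'|,\qquad \sigma=E-|v|^2,\qquad \sigma'=E-|v'|^2 .
\]
Let $a_1\ge a_2$ be the two numbers $\la v_0\pm v'\ra$, and let $\Lambda$ be as
in \eqref{Lambda}. By Lemma \ref{lem:weights} (b), it suffices to show that the
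kernel
\[
 \mathcal K(v,v')=\frac{z(\sigma)}{y(\sigma')}\;
 \frac{\la D\ra^{\eta/2}}{D^2}\;\Lambda
\]
defines a bounded operator on $L^2(\R^3)$, uniformly in $E$ and $v_0$.

For $D\le1$ we have $\mathcal K\le CD^{-2}$, and Young's inequality applies.
Let $\mathcal K_R$ be the part of the kernel with $R<D\le2R$, for
$R=1,2,4,\dots$ Tile $\R^3$ by cubes of side $R$. The kernel $\mathcal K_R$
connects each cube to a bounded number of cubes. Its operator norm is therefore
at most a constant times the supremum of its Hilbert--Schmidt norms on products
$Q\times Q'$ of two cubes. We shall prove that
\begin{equation}\label{HS}
 \int_{Q'}\int_Q\mathcal K_R(v,v')^2\,\rd v\,\rd v'\le CR^{-\eta}.
\end{equation}
Summing over $R$ then proves the lemma.

A sphere of radius $\varrho$ meets $Q$ in a set of area at most
$C\min(\varrho^2,R^2)\le C\varrho R$. In polar coordinates this gives
\begin{equation}\label{shell}
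 \int_Q\la E-|v|^2\ra^{-\alpha}\,\rd v\le C_\alpha R\qquad(\alpha>1).
\end{equation}
In particular $\int_Qz(\sigma)^2\,\rd v\le CR$. We now split the integral
\eqref{HS} into two regions.

\smallskip
{\it The region $D<4a_1$.} Since $s_2<5/4$, we have
$\Lambda\le C(1+R/a_2)^{5/4}$ here. For $\alpha<3$ the integral of
$(1+R/a_2)^\alpha$ over $Q'$ is at most $CR^3$, because
$a_2\ge\min_\pm|v'\pm v_0|$. We use this with
$\alpha=\frac{5}{2(1-\eta)}\le\frac{25}9$. H\"older's inequality and
\eqref{shell} yield
\[
 \int_{Q'}\frac{(1+R/a_2)^{5/2}}{y(\sigma')^2}\,\rd v'
 \le\Big(\int_{Q'}\la\sigma'\ra^{-2}\,\rd v'\Big)^{\eta}
 \Big(\int_{Q'}(1+R/a_2)^\alpha\,\rd v'\Big)^{1-\eta}\le CR^{3-2\eta}.
\]
This region contributes at most
$CR^{-4+\eta}\cdot R\cdot R^{3-2\eta}=CR^{-\eta}$.

\smallskip
{\it The region $D\ge4a_1$.} Here $|v'|\le a_1\le D/4$ and $|v|\ge3D/4$, so
\[
 \sigma'-\sigma=|v|^2-|v'|^2\ge R^2/2 .
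\]
Thus $\sigma'\ge R^2/4$ or $\sigma\le-R^2/4$. In the first case
$y(\sigma')^{-2}\le CR^{-2+8\eta}$. In the second case
$z(\sigma)^2\le CR^{-4+8\eta}$. Hence, throughout the region,
\[
 z(\sigma)^2y(\sigma')^{-2}\le CR^{-2+8\eta}z(\sigma)^2+CR^{-4+8\eta}.
\]
The integral of the right side over $v\in Q$ is at most $CR^{-1+8\eta}$.
Moreover $\Lambda^2\le C(R/a_2)^{5-10\eta}$. Since $5-10\eta>3$, the integral
of this bound over $v'\in\R^3$ is at most $CR^{5-10\eta}$. This region
contributes at most
$CR^{-4+\eta}\cdot R^{-1+8\eta}\cdot R^{5-10\eta}=CR^{-\eta}$, and \eqref{HS}
follows.
\end{proof}

\section{Proof of the apriori bound}\label{sec:apriori}

For $T\ge0$ let $\chi$ be a smooth function of time that equals one on
$[-T,T]$, is supported in $[-T-1,T+1]$, and satisfies $|\chi|,|\chi'|\le2$. Put
$m_0=2+2/\eta$. We need two lemmas, which are proved at the end of the section.
The first converts bounds at fixed times into space-time bounds. The second
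allows a sharp cutoff in time.

\begin{lemma}\label{lem:elliptic}
For every solution $\Theta$ and every $m\ge0$,
\begin{align}
 \|\omega_mw\chi\Theta\|_{X(y)}
 &\le C_T\sup_{|\tau|\le T+1}\|\omega_{m+m_0}w\Theta(\tau)\|,\label{ell1}\\
 \|\omega_{m+m_0}^{-1}\chi\Theta\|_{X(\la\sigma\ra)}
 &\le C_T\sup_{|\tau|\le T+1}\|\omega_m^{-1}\Theta(\tau)\|.\label{ell2}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:cutoff}
For every interval $J$, with a constant independent of $J$,
\[
 \|1_Ju\|_{X(y)}\le C\|u\|_{X(y)}+C\sup_\tau\|u(\tau)\| .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
Let $\Phi(t)=e^{-i\vartheta(t)}U_t\Psi_{N,t}$, so that $\Phi(0)=(1,0,\dots,0)$.
Consider the statement
\begin{equation}\label{hyp}
 \|\omega_mw\Phi(t)\|\le C_t\qquad\text{for all $m\ge0$ and $t\in\R$}.
\end{equation}
For $w=1$ it follows from Lemma \ref{lem:moments}. We can pass from $1$ to
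$w_{\bs,M}$ in finitely many steps of size at most $\eta/2$, and their number
depends only on $\bs$. We shall show that \eqref{hyp} for $w$ implies
\eqref{hyp} for $w^+$. All constants are independent of $M$, so the proposition
then follows by monotone convergence as $M\to\infty$.

Fix $m$ and $t$. Let $T=|t|$, and let $J$ be the interval between $0$ and $t$.
Let $\Theta$ be any solution with $\|\omega_m^{-1}\Theta(t)\|\le1$, and put
$m'=m+2+m_0$. Lemma \ref{lem:moments} and \eqref{ell2} give
\begin{equation}\label{dual}
 |\Theta_0(0)|+\|\omega_{m'}^{-1}\chi\Theta\|_{X(\la\sigma\ra)}\le C_t .
\end{equation}
From \eqref{hyp}, \eqref{ell1} and Lemma \ref{lem:cutoff} we get
$\|\omega_{m'+2}w1_J\Phi\|_{X(y)}\le C_t$. By \eqref{G1} it follows that
\begin{equation}\label{comm}
 \|\omega_{m'}[w^+,G]1_J\Phi\|_{X(z)}\le C_t .
\end{equation}
The operator $w^+$ is bounded and commutes with $H^0$, so $w^+\Phi$ is regular.
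Equation \eqref{eqG} and the symmetry of $G$ give
\[
 \la\Theta(t),w^+\Phi(t)\ra=\overline{\Theta_0(0)}
 -i\int_0^t\la\Theta,[w^+,G]\Phi\ra\,\rd\tau .
\]
Up to a sign, the integral is the space-time scalar product of $\chi\Theta$
with $[w^+,G]1_J\Phi$. Since $1/z\le\la\sigma\ra$, it is bounded by $C_t$, by
Plancherel's theorem, \eqref{dual} and \eqref{comm}. Taking the supremum over
$\Theta(t)\in\cF_t$, we obtain
\[
 \sum_n\omega_m(n)^2\|q^{\otimes n}w^+\Phi_n(t)\|^2\le C_t .
\]

It remains to remove the projection $q^{\otimes n}$. We have
$1-q^{\otimes n}\le\sum_{j\le n}p_j$ and $I^*\Phi_n=0$. Hence, by symmetry and
\eqref{If},
\[
 \|(1-q^{\otimes n})w^+\Phi_n\|^2\le n\|I^*w^+\Phi_n\|^2
 =n\|[w^+,I^*]\Phi_n\|^2\le C_t\,n\|w\Phi_n\|^2 .
\]
We multiply by $\omega_m(n)^2$, sum over $n$, and use \eqref{hyp} with $m+1$ in
place of $m$. This proves \eqref{hyp} for $w^+$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:elliptic}]
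The function $u=\chi\Theta$ satisfies $(i\partial_t-H^0)u=Gu+i\chi'\Theta$. It
is regular and has compact support in time, and $N$ and $M$ are finite. So all
the norms below are finite. Since
$y\la\sigma\ra^\eta=z\la\sigma\ra\le1+z|\sigma|$ and $z\le1$, estimate
\eqref{G1} gives
\[
 \|\omega_mwu\|_{X(y\la\sigma\ra^\eta)}
 \le C_T\sup_{|\tau|\le T+1}\|\omega_mw\Theta(\tau)\|
 +C_T\|\omega_{m+2}wu\|_{X(y)} .
\]
In the last term we use the pointwise inequality
\[
 (n+1)^2y\le\e\,y\la\sigma\ra^\eta+\e^{-1/\eta}(n+1)^{m_0}.
\]
It holds because $y\le\la\sigma\ra\le\e^{-1/\eta}(n+1)^{2/\eta}$ whenever
$\e\la\sigma\ra^\eta\le(n+1)^2$. With $\e=1/(2C_T)$ the first part is absorbed
into the left side, and \eqref{ell1} follows.

In the same way \eqref{G2} gives
\[
 \|\omega_{m+m_0}^{-1}u\|_{X(\la\sigma\ra)}
 \le C_T\sup_{|\tau|\le T+1}\|\omega_m^{-1}\Theta(\tau)\|
 +C_T\|\omega_{m+m_0-2}^{-1}u\|_{X(\la\sigma\ra^{3/4})} .
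\]
We absorb with
$(n+1)^2\la\sigma\ra^{3/4}\le\e\la\sigma\ra+\e^{-3}(n+1)^8$. Since $m_0\ge8$,
this proves \eqref{ell2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cutoff}]
Let $\phi$ be a Schwartz function on $\R$ with integral one whose Fourier
transform is supported in $[-\frac12,\frac12]$. For $R=1,2,4,\dots$ put
$\phi_R=1_J*R\phi(R\,\cdot)$. Then $\|\phi_R\|_\infty\le C$. Also
$\|1_J-\phi_R\|_2\le CR^{-1/2}$, because
$\|1_J-1_J(\cdot-\tau)\|_2^2\le2|\tau|$. Multiplication by $\phi_R$ changes
$\sigma$ by at most $R/2$. Hence, for either sign,
\[
 \big\|1_{\{R\le\pm\sigma\le2R\}}\wt{1_Ju}\big\|_2
 \le C\big\|1_{\{R/2\le\pm\sigma\le5R/2\}}\wt u\big\|_2
 +CR^{-1/2}\sup_\tau\|u(\tau)\| .
\]
Multiply by $y(\pm R)\le CR^{1/2-2\eta}$ and sum the squares over $R$. The part
$|\sigma|\le1$ is bounded by $C\|u\|_{X(1)}$.
\end{proof}

\section{Emission of fast pairs}\label{sec:pairs}

Here we prove Proposition \ref{prop:pairs}. By complex conjugation we may assume
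$t>0$. In this section constants may depend on $t$ and $\psi_0$. All
estimates, including the $o(\cdot)$ terms as $K\to\infty$, are uniform in
$N\ge2$ and in $\tau\in[0,t]$. We write $\Psi=\Psi_{N,\tau}$.

We test $q_1q_2\Psi$ against a free pair that is created at time zero with
relative momentum of order $K$. Choose a radial $f\ne0$ with
$0\le\wh f\in C_c^\infty(\{1<|v|<2\})$. Choose $g$ with
$\wh g\in C_c^\infty(\R^3)$ and $\la g,\psi_0^2\ra\ne0$; this is possible since
$0\ne\psi_0^2\in L^2$. Put $f_\tau=e^{i\tau\Delta}f$,
$g_\tau=e^{i\tau\Delta/4}g$, and
\[
 f^K_\tau(r)=K^{3/2}f_{K^2\tau}(Kr),\qquad
 \theta(x_1,x_2)=f^K_\tau(x_1-x_2)\,g_\tau\Big(\frac{x_1+x_2}2\Big).
\]
Then $\theta$ is symmetric, it solves $i\partial_\tau\theta=H^0\theta$, and
$\|\theta\|=\|f\|\,\|g\|$. For large $K$ we have $P_K\theta=\theta$.

Let $\Xi=\Xi_\tau(x_3,\dots,x_N)$ be the evolution of $\psi_0^{\otimes(N-2)}$
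under $H^0+\frac1N\sum_{3\le i<j}V_{ij}$. If $N=2$, we set $\Xi=1$ and omit all
factors $S_3$ and all terms containing $V_{13}$ below. Define
\[
 Z(\tau)=\la\theta\otimes\Xi,\,q_1q_2\Psi\ra .
\]
We have $Z(0)=0$ and $|Z(t)|\le C\|P_Kq_1q_2\Psi_{N,t}\|$. It therefore
suffices to show that $NK^{5/2}Z(t)$ converges, uniformly in $N$, to a nonzero
constant independent of $N$.

We apply \eqref{PsiB} to $\Psi$ with $\bs=(1,1,1)$, or with $\bs=(1,1)$ if
$N=2$. We also apply it to $\Xi$ with $\bs=(1)$, which is allowed by the last
sentence of Proposition \ref{prop:apriori}. This gives
\begin{equation}\label{input}
 \|S_1S_2S_3\Psi_B\|\le CN^{-|B|/2},\qquad
 \|S_3\Xi\|\le C,\qquad \|S_3q_3\Xi\|\le CN^{-1/2}.
\end{equation}
Differentiating $Z$ and using the symmetry of $\theta$, $\Xi$ and $\Psi$, we
find
\begin{equation}\label{Zdot}
 i\partial_\tau Z=\frac1N\la q_1q_2\theta\otimes\Xi,V_{12}\Psi\ra+2\mathcal E,
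\end{equation}
where
\begin{align*}
 \mathcal E={}&\la\theta\otimes\Xi,\oV_1q_1q_2\Psi\ra
 -\frac2N\la q_1\theta\otimes\Xi,\oV_1q_2\Psi\ra\\
 &+\frac{N-2}N\la q_1\theta\otimes\Xi,(V_{13}-\oV_1)q_2\Psi\ra .
\end{align*}

\subsection{The error terms}

We have $|\wh\theta(\xi_1,\xi_2)|\le CK^{-3/2}|\wh g(\xi_1+\xi_2)|$, and
$|\xi_1|\ge K/2$ on the support of $\wh\theta$. Young's inequality gives
\begin{equation}\label{ptheta}
 \|p_2\theta\|=\|p_1\theta\|
 \le CK^{-3/2}\big\|1_{\{|\xi|\ge K/2\}}\wh\psi_\tau\big\|=o(K^{-5/2}),
\end{equation}
because $\{\psi_\tau:0\le\tau\le t\}$ is compact in $H^1$.

Next let $\varrho(x_1)=\int|\theta|^2\,\rd x_2$. By the free dispersive
estimate,
\[
 \|\varrho\|_\infty\le C\min\big(\|g_\tau\|_\infty^2,\|f^K_\tau\|_\infty^2\big)
 \le C\la K\tau\ra^{-3}.
\]
We also have the elementary inequality
\begin{equation}\label{V2rho}
 \|V^2*\varrho\|_\infty\le C\|\varrho\|_\infty^{2/3}\|\varrho\|_1^{1/3}.
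\end{equation}
Thus $\|V_{13}\,\theta\otimes Y\|\le C\la K\tau\ra^{-1}\|Y\|$ for every
function $Y$ of $x_3,\dots,x_N$. We claim that, for every function $F$ of all
the variables,
\begin{equation}\label{bilinear}
 |\la\theta\otimes Y,V_{13}F\ra|
 \le CK^{-2}\la K\tau\ra^{-1}\|S_3Y\|\,\|S_1S_2S_3F\| .
\end{equation}
To see this, split $Y=Y'+Y''$, where $Y'$ is the part with $|\xi_3|\le K/4$.
Multiplication by $V_{13}$ preserves $\xi_2$ and $\xi_1+\xi_3$. So the Fourier
transform of $V_{13}\,\theta\otimes Y'$ is supported where $|\xi_2|\ge K/2$ and
$|\xi_1+\xi_3|\ge K/4$. On this set
$\la\xi_1\ra\la\xi_2\ra\la\xi_3\ra\ge K^2/16$. For $Y''$, one factor $K^{-1}$
comes from $|\xi_2|\ge K/2$, and the other from $\|Y''\|\le4K^{-1}\|S_3Y\|$.
This proves \eqref{bilinear}.

The bound \eqref{bilinear} also holds with $\oV_1$ in place of $V_{13}$.
Indeed, we may multiply both $Y$ and $F$ by $\psi_\tau$ in an auxiliary
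variable, and let that variable play the role of $x_3$. Finally, replacing
$\theta$ by $q_1\theta$ changes either scalar product by at most
$o(K^{-5/2})\|Y\|\,\|S_1F\|$, by \eqref{ptheta} and Hardy's inequality.

Since $p_3(V_{13}-\oV_1)p_3=0$, the last scalar product in $\mathcal E$ equals
\[
 \la q_1\theta\otimes\Xi,(V_{13}-\oV_1)q_2q_3\Psi\ra
 +\la q_1\theta\otimes q_3\Xi,(V_{13}-\oV_1)q_2p_3\Psi\ra .
\]
Every term of $\mathcal E$ now contains either a factor $1/N$ or two
projections $q$ acting on $\Psi$ and $\Xi$. By \eqref{input} and
\eqref{bilinear},
\[
 N\int_0^t|\mathcal E|\,\rd\tau\le CK^{-3}\log K+o(K^{-5/2})=o(K^{-5/2}).
\]
In the first term of \eqref{Zdot} we may drop $q_1q_2$, by \eqref{ptheta} and
$\|V_{12}\Psi\|\le C$. We arrive at
\begin{equation}\label{Zmain}
 iNZ(t)=\int_0^t\la Vf^K_\tau,u_\tau\ra\,\rd\tau+o(K^{-5/2}),
\end{equation}
where, with $X=(x_3,\dots,x_N)$,
\[
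 u_\tau(r)=\int\overline{g_\tau(x)\,\Xi_\tau(X)}\;
 \Psi_{N,\tau}\big(x+\tfrac r2,\,x-\tfrac r2,\,X\big)\,\rd x\,\rd X .
\]

\subsection{The main term}

When $\xi_1+\xi_2$ lies in the support of $\wh g$, the relative momentum $v$
satisfies $\la v\ra^2\le C\la\xi_1\ra\la\xi_2\ra$. Hence
$\|u_\tau\|_{H^2}\le C\|S_1S_2\Psi\|\le C$. The function
$(i\partial_\tau+\Delta)u_\tau$ is given by the same integral as $u_\tau$, with
$\Psi$ replaced by
\[
 \frac1N\Big(V_{12}+\sum_{j\ge3}(V_{1j}+V_{2j})\Big)\Psi .
\]
This vector is bounded in $L^2$ by Hardy's inequality. Therefore
$\|u_\tau-u_0\|\le C\tau$, and
\begin{equation}\label{holder}
 \|\wh u_\tau-\wh u_0\|_1\le C\|u_\tau-u_0\|^{1/4}\|u_\tau-u_0\|_{H^2}^{3/4}
 \le C\tau^{1/4}.
\end{equation}
The function $u_0$ does not depend on $N$. It satisfies $\wh u_0\in L^1$ and
$u_0(0)=\la g,\psi_0^2\ra$.

Let
\[
 A(\tau,v)=\wh{Vf_\tau}(v)=\pm\frac{\mu}{2\pi^2}
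 \int\frac{e^{-i\tau|v'|^2}\wh f(v')}{|v-v'|^2}\,\rd v',\qquad\tau\ge0 .
\]
For $|v|\le1/2$ the amplitude is smooth and the phase has no stationary point
on its support. Integration by parts gives $|A(\tau,v)|\le C\la\tau\ra^{-2}$
there. Moreover $\|A(\tau,\cdot)\|\le C\la\tau\ra^{-1}$, by \eqref{V2rho} with
$\varrho=|f_\tau|^2$. By scaling,
\[
 K^{5/2}\int_0^t\la Vf^K_\tau,u_\tau\ra\,\rd\tau
 =\int_0^{K^2t}\int\overline{A(\tau,v/K)}\;\wh u_{\tau/K^2}(v)\,\rd v\,\rd\tau .
\]
By the Schwarz inequality and the $H^2$ bound, the region $|v|>K/2$ contributes
at most
\[
 C\int_0^{K^2t}K^{3/2}\la\tau\ra^{-1}K^{-2}\,\rd\tau\le CK^{-1/2}\log K .
\]
In the region $|v|\le K/2$ we replace $\wh u_{\tau/K^2}$ by $\wh u_0$. By
\eqref{holder}, the error is at most
$C\int_0^\infty\la\tau\ra^{-2}(\tau/K^2)^{1/4}\,\rd\tau\le CK^{-1/2}$. The
remaining integral does not depend on $N$, and dominated convergence applies to
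it. Together with \eqref{Zmain}, this shows that uniformly in $N$
\begin{align*}
 \lim_{K\to\infty}iNK^{5/2}Z(t)
 &=\int\wh u_0(v)\,\rd v\int_0^\infty\overline{A(\tau,0)}\,\rd\tau\\
 &=\pm\,i\,(2\pi)^{3/2}\la g,\psi_0^2\ra\,\frac{\mu}{2\pi^2}
 \int\frac{\wh f(v)}{|v|^4}\,\rd v .
\end{align*}
The limit is not zero, and Proposition \ref{prop:pairs} is proved. \qed

\section{Appendix on the Hartree equation}

We use two published inequalities. The first is the endpoint Strichartz
estimate in its Lorentz space form \cite[Theorem 10.1]{KT},
\[
 \|e^{it\Delta/2}f\|_{L^2(\R;L^{6,2}(\R^3))}\le C\|f\| .
\]
Since $V\in L^{3,\infty}$, H\"older's inequality in Lorentz spaces gives
$\sup_x\|V(x-\cdot)f\|\le C\|f\|_{6,2}$. In particular we recover Kato's
smoothing estimate
\begin{equation}\label{strichartz}
 \int_\R\|Ve^{it\Delta/2}f\|^2\,\rd t\le C\|f\|^2 .
\end{equation}
The second is the fractional Leibniz rule \cite[Theorem 1]{GO},
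\[
 \||\nabla|^s(fg)\|_r\le C\||\nabla|^sf\|_{r_1}\|g\|_{r_2}
 +C\|f\|_{r_3}\||\nabla|^sg\|_{r_4}.
\]
It holds for $s>0$, $1<r<\infty$ and $1<r_i\le\infty$ with
$\frac1r=\frac1{r_1}+\frac1{r_2}=\frac1{r_3}+\frac1{r_4}$.

\begin{proof}[Proof of Lemma \ref{lem:hartree}]
By the Schwarz inequality,
$\|V*(f_1\overline{f_2})\|_\infty\le C\|f_1\|_{6,2}\|f_2\|$. On a time interval
of length $\tau$ it follows that
\[
 \|(V*(f_1\overline{f_2}))f_3\|_{L^1L^2}
 \le C\tau^{1/2}\|f_1\|_{L^2L^{6,2}}\|f_2\|_{L^\infty L^2}\|f_3\|_{L^\infty L^2}.
\]
By the Strichartz and Minkowski inequalities, the Duhamel map is then a
contraction on a ball of $C([0,\tau];L^2)\cap L^2([0,\tau];L^{6,2})$, with
$\tau$ depending only on $\mu$. The same estimate gives uniqueness. The
potential $\oV$ is real and lies in $L^1([0,\tau];L^\infty)$, so $\|\psi_t\|$
is conserved. Iterating, we obtain a global solution with
$\int_t^{t+1}\|\psi_\tau\|_{6,2}^2\,\rd\tau\le C$. This contains the bound on
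$\kappa$.

Let $s>0$. The Hardy--Littlewood--Sobolev inequality and the Leibniz rule give
\[
 \||\nabla|^s(V*|f|^2)\|_6\le C\||\nabla|^s|f|^2\|_{6/5}
 \le C\|f\|_{H^s}\|f\|_3 .
\]
We apply the Leibniz rule once more, and use
$\|f\|_3^2\le C\|f\|\,\|f\|_{6,2}$. The result is
\begin{equation}\label{Hs}
 \|(V*|f|^2)f\|_{H^s}\le C\|f\|_{6,2}\,\|f\|\,\|f\|_{H^s},
\end{equation}
which also holds for $s=0$. If $\tau$ is small enough, depending only on $\mu$
and $s$, then by \eqref{Hs} the Picard iterates are bounded by
$2\|\psi_0\|_{H^s}$ in $L^\infty([0,\tau];H^s)$. So is their limit, and it is
continuous in $H^s$ by Duhamel's formula. Iteration gives
$\|\psi_t\|_{H^s}\le Ce^{C|t|}\|\psi_0\|_{H^s}$. The bound on $\oV\psi$ now
follows from \eqref{Hs}.
\end{proof}

\end{document}
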